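# A short proof of the Shankar–Thorne theorem on cubic fields ordered by generalized discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shankar and Thorne counted cubic fields of discriminant $DF^2$ ordered by $|D|^\alpha F^\beta$. The hard part of their proof is a count with $D$ fixed, uniform in $D$ and in the local conditions. We express this count as a sum, over the ideals of one quadratic order, of a function of the ideal class. Counting lattice points in a plane sector then replaces their class field theory, Selmer groups and Artin $L$-functions. We recover the full theorem, including its uniform error terms, and obtain a power saving when $\alpha=\beta$.

## 1. Introduction

### The theorem

Fields are counted up to isomorphism. Write the discriminant of a cubic étale $\mathbb Q$-algebra $K$ as $D(K)F(K)^2$, where $D(K)$ is a fundamental discriminant (possibly $1$) and $F(K)\ge1$. The powers of $p$ in $D$ and $F$ depend only on $K\otimes\mathbb Q_p$.

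For each place $v$, let $\Sigma_v$ be a set of cubic étale $\mathbb Q_v$-algebras that is a union of splitting types. Assume that only finitely many primes carry a restriction, and let $P$ be their product. We say that $K$ *satisfies* $\Sigma$ if $K\otimes\mathbb Q_v\in\Sigma_v$ for all $v$.

Let $\mathcal F$ be the set of cubic fields that satisfy $\Sigma$ and have $D\ne-3$. The letter $d$ always denotes a fundamental discriminant other than $-3$. For $\alpha,\beta>0$ and $X\ge1$, put
$$N(X)=\#\{K\in\mathcal F:\ |D(K)|^\alpha F(K)^\beta<X\}.$$
Define
$$c_\infty=\frac12\sum_{K\in\Sigma_\infty}\frac1{|\operatorname{Aut}K|},\qquad W_p(s)=\sum_{K\in\Sigma_p}\frac{|D(K)|_p\,|F(K)|_p^s}{|\operatorname{Aut}K|},$$
$$A(s)=c_\infty\prod_p\Bigl(1-\frac1p\Bigr)W_p(s),\qquad c=c_\infty\prod_p\Bigl(1-\frac1p\Bigr)^2W_p(1),$$
$$b(d)=\operatorname*{Res}_{s=1}\sum_{K\in\mathcal F,\ D(K)=d}F(K)^{-s},\qquad B(s)=\sum_d\frac{b(d)}{|d|^s}.$$
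Throughout, $\epsilon>0$ is arbitrarily small. Implied constants depend only on $\epsilon,\alpha,\beta$ unless stated otherwise.

**Theorem 1.**

(a) *If $\alpha<\beta$, then*
$$N(X)=A(\beta/\alpha)X^{1/\alpha}+O\Bigl(\bigl(X^{\frac2{\alpha+\beta}+\epsilon}+X^{\frac5{6\alpha}}\bigr)P^{2/3}\Bigr).$$

(b) *If $\alpha>\beta$, then*
$$N(X)=B(\alpha/\beta)X^{1/\beta}+O\Bigl(\bigl(X^{\frac3{2\alpha+\beta}+\epsilon}+X^{\frac2{3\beta}+\epsilon}\bigr)P^{1/3}\Bigr).$$

(c) *If $\alpha=\beta$, then for a constant $c'$ depending on $\Sigma$,*
$$N(X)=\frac c\alpha X^{1/\alpha}\log X+c'X^{1/\alpha}+O_\Sigma\bigl(X^{\frac{16}{17\alpha}+\epsilon}\bigr).$$

### Previous work

The asymptotic for $(\alpha,\beta)=(1,2)$ is due to Davenport and Heilbronn [DH]. That for $(3,4)$ is due to Bhargava–Wood [BW] and Belabas–Fouvry [BF]. Theorem 1 is due to Shankar and Thorne [ST, Theorem 4], except that their part (c) has only the leading term, with error $o(X^{1/\alpha}\log X)$. Theirs is the only proof I know of, and it is the one cited in the recent paper [AB].

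They combine a count with $F$ fixed, quoted from Bhargava–Taniguchi–Thorne [BTT], with a count with $D$ fixed. For the latter they reopen the proofs of Cohen–Morra [CM] and Cohen–Thorne [CT] to insert local conditions. This involves Kummer theory over $\mathbb Q(\sqrt d,\sqrt{-3})$, $3$-adic conductors, Selmer groups, class field theory and a case analysis of splitting types. They then apply convexity bounds and contour integration to the resulting Artin $L$-functions.

Counts with fixed resolvent can also be approached through Galois cohomology and $L$-functions [AO, ALWW]. Bhargava and Shnidman [BS] gave a lattice point proof for fixed $D$, without the uniformity needed here.

### What is new

The new part is the count with $D$ fixed, proved in §§2–3. Cardano's formula attaches to a cubic field an ideal of $\mathbb Q(\sqrt{-3d})$, up to conjugation. The multiplicity with which an ideal arises from fields satisfying $\Sigma$ *depends only on its class in the order of conductor $9P$*. We never need to compute this multiplicity. All local conditions, including those at $3$, are therefore handled at once.

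The resulting estimate is sharper than [ST, Theorem 13], and it makes their separate uniformity lemma unnecessary. It also holds for arbitrary local conditions, a case left open in [ST]. As a by-product, §6 obtains the secondary term in the count of $S_3$-sextic fields.

I keep from [ST] the dyadic summations in (a) and (b), and the idea of counting a rectangle in two ways in (c).

### What is assumed

Beyond textbook number theory, we use two published results, both also used in [ST].

* There are $O(x)$ cubic fields with $|\operatorname{Disc}|<x$ [DH]. Part (b) needs only this.
* The Davenport–Heilbronn theorem holds with the error term of [BTT], stated in §4.

Some input of the second kind is unavoidable, since (a) contains the Davenport–Heilbronn theorem with error $O(X^{5/6})$. That input gives no asymptotic in the range $F>|D|$, which supplies the main term of (b) and half that of (c). No result proved in [ST], [CM] or [CT] is used.

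We recall the classical shape of $F$. For $p\ne3$, the valuation $v_p(F)$ is $1$ if $p$ is totally ramified and $0$ otherwise. Also $v_3(F)\le2$. Put $m=9P$. Then
$$F(K)=e\prod_{\substack{p\nmid m\\ p\text{ totally ramified}}}p,\qquad e=\gcd(F(K),m),\tag{1}$$
and $e$ depends only on the completions of $K$ at the primes dividing $m$.

## 2. Ideals in a quadratic order

For basic facts on orders see [N, Ch. I, §12]. The next proof uses Hecke's device of integrating over the norm-one torus modulo units. For related uniform ideal counts see [De].

**Lemma 2.** *Let $\mathcal O$ be an order of discriminant $\Delta$ in a quadratic field $k$. For $C\in\operatorname{Pic}\mathcal O$, let $M_C(x)$ count the integral ideals in $C$ whose norm is less than $x$, squarefree, and prime to $\Delta$. There are constants $\kappa_C$ such that, for all $x>0$,*
$$\sum_C|M_C(x)-\kappa_Cx|\ll x^{1/2+\epsilon}|\Delta|^{1/4+\epsilon}.\tag{2}$$

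*Proof.* We first treat the count $M'_C(x)$ in which the norm need not be squarefree.

**Step 1: lattice points in a sector.** Identify $k\otimes\mathbb R$ with $\mathbb C$ or $\mathbb R^2$, with Euclidean length $\|\cdot\|$. Let $T$ be the group $\{t:|\operatorname{Nm}t|=1\}$, with a fixed Haar measure. In both cases $\int_T\|t\|^{-1}dt<\infty$. Fix an arc $T_0\subset T$ of measure $1$, and let
$$S=\{rt:\ 0<r<1,\ t\in T_0\}.$$
These choices depend only on the sign of $\Delta$.

Let $\Lambda$ be a lattice whose shortest nonzero vector has length $\lambda=\lambda(\Lambda)$. For $\rho>0$,
$$\#(\Lambda\cap\rho S)=\frac{\rho^2\operatorname{area}S}{\operatorname{covol}\Lambda}+O(\rho/\lambda).\tag{3}$$
Indeed, in the coordinates of a reduced basis the boundary of $\rho S$ has length $O(\rho/\lambda)$, so the error is $O(1+\rho/\lambda)$. The $1$ can be dropped: when $\rho/\lambda$ is small, the count is zero and the main term is $O(\rho^2/\lambda^2)$.

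**Step 2: averaging over $T$.** Let $U=\mathcal O^\times$, a discrete cocompact subgroup of $T$, and choose an ideal $L$ in $C^{-1}$. The map $z\mapsto zL^{-1}$ is a bijection from $(L\setminus0)/U$ to the integral ideals in $C$. Rescale $L$ by $(\operatorname{Nm}L)^{-1/2}$. The ideal attached to $z$ then has norm $|\operatorname{Nm}z|$, and $\operatorname{covol}L\le|\Delta|^{1/2}$.

This norm is prime to $\Delta$ exactly when $z$ lies in $L'=L\setminus\bigcup\mathfrak pL$, where $\mathfrak p$ runs over the prime ideals of $\mathcal O$ containing $\Delta$. By inclusion–exclusion, the indicator of $L'$ is a signed sum of at most $4^{\omega(\Delta)}\ll|\Delta|^\epsilon$ indicators of sublattices of $L$.

For $z\in L\setminus0$, the set $\{t\in T:tz\in\sqrt x\,S\}$ has measure $1$ if $|\operatorname{Nm}z|<x$, and is empty otherwise. Multiplication by $t$ preserves covolumes, and passing to a sublattice cannot decrease $\lambda$. So unfolding and (3) give, for some constant $\kappa'_C$,
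$$M'_C(x)=\int_{T/U}\#(tL'\cap\sqrt x\,S)\,dt=\kappa'_Cx+O\Bigl(|\Delta|^\epsilon\sqrt x\int_{T/U}\frac{dt}{\lambda(tL)}\Bigr).$$

By Minkowski's theorem, a shortest vector $tz$ of $tL$ satisfies $|\operatorname{Nm}z|\le\|tz\|^2\le y$, where $y=2|\Delta|^{1/2}$. Unfolding again,
$$\int_{T/U}\frac{dt}{\lambda(tL)}\le\sum_{\substack{z\in(L\setminus0)/U\\|\operatorname{Nm}z|\le y}}\int_T\frac{dt}{\|tz\|}\ll\sum_{\substack{\mathfrak a\in C\text{ integral}\\\operatorname{Nm}\mathfrak a\le y}}(\operatorname{Nm}\mathfrak a)^{-1/2}.$$
Every nonzero ideal of $\mathcal O$ has the form $r\bigl(u\mathbb Z+\frac{v+\sqrt\Delta}2\mathbb Z\bigr)$ for positive integers $r,u,v$ with $v\le2u$ and $4u\mid v^2-\Delta$. Its norm is $r^2u$. Hence the last sum, added over all $C$, is
$$\ll\sum_{r\le y}\frac1r\sum_{v\le2y}\frac{\tau(|v^2-\Delta|)}{\sqrt v}\ll|\Delta|^{1/4+\epsilon},$$
where $\tau$ is the divisor function.

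This proves (2) for $M'_C$ when $x\ge1$. For $x\le1$ we have $M'_C(x)=0$, so the left side of (2) is proportional to $x$ and the bound follows from the case $x=1$.

**Step 3: squarefree norms.** Ideals of norm prime to $\Delta$ factor uniquely into primes. On these ideals define $g$ by $\mu^2(\operatorname{Nm}\mathfrak a)=\sum_{\mathfrak b\mid\mathfrak a}g(\mathfrak b)$. The function $g$ is multiplicative on ideals of coprime norms and vanishes on ideals of prime norm. It is therefore supported on ideals of squarefull norm. Also $|g(\mathfrak b)|$ is at most the number of divisors of $\mathfrak b$. Hence, uniformly in $\mathcal O$,
$$\sum_{\mathfrak b}|g(\mathfrak b)|(\operatorname{Nm}\mathfrak b)^{-1/2-\epsilon}\ll1.$$
Now (2) follows by applying Step 2 to each term of
$$M_C(x)=\sum_{\mathfrak b}g(\mathfrak b)\,M'_{C[\mathfrak b]^{-1}}(x/\operatorname{Nm}\mathfrak b).\qquad\square$$

## 3. Cubic fields with fixed $D$

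Fix $d$, and put
$$k=\mathbb Q(\sqrt{-3d}),\qquad G=k^\times/\mathbb Q^\times k^{\times3}.$$
The group $G$ has exponent $3$, and conjugation acts on it by inversion. For a prime $\mathfrak p$ of $k$, let $\nu_{\mathfrak p}=v_{\mathfrak p}-v_{\bar{\mathfrak p}}\bmod3$. This is defined both on $G$ and on ideals. We have $\nu_{\bar{\mathfrak p}}=-\nu_{\mathfrak p}$, and $\nu_{\mathfrak p}=0$ unless $\mathfrak p$ is split.

For $\gamma\in k^\times$, consider the rational binary cubic form
$$\phi_\gamma(z)=\gamma z^3+\bar\gamma\bar z^3,\qquad z=u+v\sqrt{-3d}.$$
Its discriminant in the variables $u,v$ is $6^6d^3(\operatorname{Nm}\gamma)^2$. Its three zeros in $\mathbb P^1$ therefore define a cubic étale algebra $K_\gamma$ with $D(K_\gamma)=d$. The following lemma is a classical form of Cardano's formula.

**Lemma 3.**

(i) *The map $\gamma\mapsto K_\gamma$ is two-to-one from $G\setminus\{1\}$ onto the set of cubic fields with $D=d$.*

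(ii) *Let $k_p=k\otimes\mathbb Q_p$. Then $K_\gamma\otimes\mathbb Q_p$ depends only on $\gamma$ modulo $\mathbb Q_p^\times k_p^{\times3}$.*

(iii) *Let $\mathfrak p$ lie over $p\ne3$. Then $p$ is totally ramified in $K_\gamma$ if and only if $\nu_{\mathfrak p}(\gamma)\ne0$.*

*Proof.* For a scalar $r$ we have $\phi_{r\xi^3\gamma}(z)=r\phi_\gamma(\xi z)$. This shows that $K_\gamma$ is well defined on $G$, and it proves (ii).

Next, $K_\gamma\otimes k\cong k[x]/(x^3-\gamma/\bar\gamma)$. This algebra is totally ramified at $\mathfrak p\nmid3$ exactly when $3\nmid v_{\mathfrak p}(\gamma/\bar\gamma)$. A quadratic base change does not affect total ramification of a cubic algebra, so (iii) follows.

For (i), let $\phi$ be a binary cubic form defining a field with $D=d$. Its Hessian has discriminant $-3\operatorname{Disc}\phi$. After a rational change of variables, the Hessian is thus a nonzero multiple of $z\bar z$. Write
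$$\phi=\gamma z^3+\delta z^2\bar z+\bar\delta z\bar z^2+\bar\gamma\bar z^3.$$
Up to a scalar, its Hessian is
$$(\delta^2-3\gamma\bar\delta)z^2+(\delta\bar\delta-9\gamma\bar\gamma)z\bar z+(\bar\delta^2-3\bar\gamma\delta)\bar z^2.$$
So $\delta^2=3\gamma\bar\delta$. If $\delta\ne0$, taking norms would make the middle coefficient vanish too. Hence $\delta=0$ and $\phi=\phi_\gamma$.

An isomorphism $K_\gamma\cong K_{\gamma'}$ gives a Galois-equivariant bijection between two triples in $\mathbb P^1$. This extends to a unique projective transformation, which is rational by uniqueness. The transformation preserves the Hessian $z\bar z$ up to a scalar, so it is $z\mapsto\xi z$ or $z\mapsto\xi\bar z$. Thus $\gamma'=\gamma^{\pm1}$ in $G$. Conversely, $K_{\bar\gamma}\cong K_\gamma$.

Finally, only one cubic étale algebra with $D=d$ is not a field. It is $K_1$, since $z+\bar z$ divides $\phi_1$. $\square$

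Let $h(d)$ be the number of $\gamma\in G$ with $\nu_{\mathfrak p}(\gamma)=0$ for all $\mathfrak p\nmid3$. The nontrivial such $\gamma$ correspond two-to-one to the cubic fields with $D=d$ and $F\mid9$. These have $|\operatorname{Disc}|\le81|d|$, so
$$\sum_{|d|\le Y}h(d)\ll Y.\tag{4}$$

Let $N_d(Z)$ count the $K\in\mathcal F$ with $D(K)=d$ and $F(K)<Z$.

**Proposition 4.** *We have $0\le b(d)\ll h(d)|d|^\epsilon$, and for $Z\ge1$,*
$$N_d(Z)-b(d)Z\ll h(d)(|d|Z)^\epsilon\min\bigl\{Z,\ |d|^{1/4}(PZ)^{1/2}\bigr\}.$$

*Proof.* Let $\mathcal O=\mathbb Z+m\mathcal O_k$. Its discriminant satisfies $|\Delta|\ll|d|P^2$. As usual, we identify the ideals of $\mathcal O$ and of $\mathcal O_k$ that are prime to $m$. For such an ideal $\mathfrak a$, put
$$G(\mathfrak a)=\{\gamma\in G:\ \nu_{\mathfrak p}(\gamma)=\nu_{\mathfrak p}(\mathfrak a)\text{ for all }\mathfrak p\nmid m\}.$$
There are at most $3^{\omega(P)}$ choices for the values $\nu_{\mathfrak p}(\gamma)$ with $\mathfrak p\mid P$, so $\#G(\mathfrak a)\le3^{\omega(P)}h(d)$. For $e\mid m$, let
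$$w_e(\mathfrak a)=\#\{\gamma\in G(\mathfrak a):\ K_\gamma\text{ satisfies }\Sigma,\ \gcd(F(K_\gamma),m)=e\}.$$

Each $\gamma$ lies in $G(\mathfrak a)$ for exactly one $\mathfrak a$ whose norm is squarefree and prime to $\Delta$. This ideal is the product of the $\mathfrak p\nmid m$ with $\nu_{\mathfrak p}(\gamma)=1$. By (1) and Lemma 3(iii), we then have $F(K_\gamma)=e\operatorname{Nm}\mathfrak a$. Summing over these ideals gives
$$2N_d(Z)=\sum_{e\mid m}\ \sum_{\operatorname{Nm}\mathfrak a<Z/e}w_e(\mathfrak a)+O(1),\tag{5}$$
where the $O(1)$ accounts for $\gamma=1$.

**The weight $w_e(\mathfrak a)$ depends only on the class of $\mathfrak a$ in $\operatorname{Pic}\mathcal O$.** To see this, suppose that the $\mathcal O$-ideals $\mathfrak a$ and $\xi\mathfrak a$ are both prime to $m$. For each $p\mid m$,
$$\xi\in(\mathcal O\otimes\mathbb Z_p)^\times=\mathbb Z_p^\times\cdot(1+m\mathcal O_k\otimes\mathbb Z_p).$$
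Every element of the second factor is a cube, by the binomial series. The series converges also for $p=3$, because $9\mid m$. By Lemma 3(ii), $K_{\xi\gamma}$ and $K_\gamma$ have the same completions at all $p\mid m$. They agree at $\infty$ as well, since they have the same $D$. Multiplication by $\xi$ is thus a bijection $G(\mathfrak a)\to G(\xi\mathfrak a)$ that respects the conditions defining $w_e$.

The inner sum in (5) is therefore $\sum_Cw_e(C)M_C(Z/e)$. Since $\tau(m)3^{\omega(P)}\ll P^\epsilon$, Lemma 2 gives
$$N_d(Z)=bZ+O\bigl(h(d)|d|^{1/4+\epsilon}(PZ)^{1/2+\epsilon}\bigr)\tag{6}$$
for some $b$ independent of $Z$. By partial summation, the Dirichlet series defining $b(d)$ continues meromorphically to $\Re s>1/2$, and $b=b(d)$.

Dropping all local conditions can only increase $N_d(Z)$, and hence $b(d)$. With $P=1$, formula (5) gives
$$N_d(Z)\ll h(d)\sum_{n\le Z}\tau(n)\ll h(d)Z^{1+\epsilon}.\tag{7}$$
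Then (6) at $Z=|d|$ gives $b(d)\ll h(d)|d|^\epsilon$. These two bounds hold for every $\Sigma$, and they give the first term of the minimum. The second term matters only when $P\le Z$, and then it follows from (6). $\square$

## 4. Cubic fields with fixed $F$

We use the following form of the Davenport–Heilbronn theorem.

**Theorem** ([BTT, Theorems 1.3 and 1.4, and Table 1]). *For each $p\mid m$, let $\Omega_p$ be a set of cubic étale $\mathbb Q_p$-algebras. Given a squarefree $q$ prime to $m$, let $\Omega_p$ consist of the totally ramified algebras if $p\mid q$, and of all the other algebras if $p\nmid mq$. The number of cubic fields with $|\operatorname{Disc}|<x$ that satisfy $\Sigma_\infty$ and every $\Omega_p$ is*
$$x\,c_\infty\prod_p\Bigl(\bigl(1-\tfrac1p\bigr)\sum_{K\in\Omega_p}\frac{|\operatorname{Disc}K|_p}{|\operatorname{Aut}K|}\Bigr)+\sigma_qx^{5/6}+E_q(x).$$
*The explicit constant $\sigma_q$ is negative unless a prescribed set is empty. It satisfies $|\sigma_q|\ll\prod p^{-2}$, the product being over the primes at which total ramification is forced. For $x\ge1$ and any numbers $0\le x_q\le x$,*
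$$\sum_q|E_q(x_q)|\ll x^{2/3+\epsilon}\prod_{p\mid m}p^{\theta_p},$$
*where $\theta_p=2/3$ if $\Omega_p$ is a union of splitting types, and $\theta_p=8/3$ otherwise.*

Let $N^f(Y)$ count the $K\in\mathcal F$ with $F(K)=f$ and $|D(K)|<Y$. Put
$$a(f)=c_\infty\prod_p\Bigl(\bigl(1-\tfrac1p\bigr)\sum_{\substack{K\in\Sigma_p\\|F(K)|_p=|f|_p}}\frac{|D(K)|_p}{|\operatorname{Aut}K|}\Bigr).$$
For $p\nmid m$, the factor at $p$ is $1-p^{-2}$, $1-p^{-1}$ or $0$, according as $v_p(f)$ is $0$, $1$ or larger [BTT, Table 1]. Local conditions only decrease the factors. So $0\le a(f)\ll1$, and $\sum_fa(f)f^{-s}=A(s)$ for $s>1$.

**Proposition 5.** *There are constants $a'(f)\ll f^{-1/3}$ such that, for $Y,Z\ge1$ and any $0\le Y_f\le Y$,*
$$\sum_{f\le Z}\bigl|N^f(Y_f)-a(f)Y_f-a'(f)Y_f^{5/6}\bigr|\ll(YZ)^\epsilon\min\bigl\{YZ,\ (YZ^2P)^{2/3}\bigr\}.$$

*Proof.* Write $f=eq$ as in (1). If $f$ has no such form, then $N^f$ and $a(f)$ vanish, and we put $a'(f)=0$.

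For each $e\mid m$, apply the theorem with
$$\Omega_p=\{K\in\Sigma_p:|F(K)|_p=|e|_p\}\quad(p\mid m),\qquad x_q=Y_ff^2,$$
and put $a'(f)=\sigma_qf^{5/3}$. For $p\ne3$, the set $\Omega_p$ is a union of splitting types. The total error is therefore $O(\tau(m)(YZ^2)^{2/3+\epsilon}P^{2/3})$.

We must also remove the fields with $D=-3$. These are the fields $\mathbb Q(\sqrt[3]n)$ with $n>1$ cubefree. Every prime dividing $n$ is totally ramified, so at most $3^{\omega(3f)}$ of them have $F=f$. They contribute $O(Z^{1+\epsilon})$.

The first term of the minimum follows from (4), (7) and the bounds on $a$ and $a'$. The second matters only when $P\le Y$, and then $\tau(m)\ll Y^\epsilon$. $\square$

## 5. Proof of Theorem 1

Replacing $X$ by a power of itself, we may assume that $\min(\alpha,\beta)=1$.

### (a) The case $\alpha=1<\beta$

We have $N(X)=\sum_{f<X^{1/\beta}}N^f(X/f^\beta)$. By Proposition 5, a dyadic block $Z\le f<2Z$ contributes an error
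$$\ll X^\epsilon P^{2/3}\min\bigl\{XZ^{1-\beta},\ (XZ^{2-\beta})^{2/3}\bigr\}.$$
The minimum is at most $X^{2/(1+\beta)}+X^{2/3}$: use its first term if $Z\ge X^{1/(1+\beta)}$, and its second otherwise. Extending the two main terms to all $f$ costs $O(X^{1/\beta})$, which is smaller.

Put $A'(s)=\sum_fa'(f)f^{-s}$. Summing over the blocks gives
$$N(X)=A(\beta)X+A'(5\beta/6)X^{5/6}+O\bigl(X^\epsilon(X^{2/(1+\beta)}+X^{2/3})P^{2/3}\bigr).$$
Since $A'(5\beta/6)\ll1$, this proves (a).

### (b) The case $\beta=1<\alpha$

We have $N(X)=\sum_{|d|<X^{1/\alpha}}N_d(X/|d|^\alpha)$. Consider a block $Y\le|d|<2Y$, and put $Z=X/Y^\alpha$. By Proposition 4, (4), and the inequality $\min(u,v)\le u^{1/3}v^{2/3}$, the block contributes an error
$$\ll X^\epsilon\,Y\min\bigl\{Z,\ Y^{1/4}(PZ)^{1/2}\bigr\}\le X^\epsilon P^{1/3}\min\bigl\{YZ,\ Y^{7/6}Z^{2/3}\bigr\}.$$
The last minimum is at most $X^{3/(2\alpha+1)}+X^{2/3}$: use its first term if $Y\ge X^{2/(2\alpha+1)}$, and its second otherwise.

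By (4) and the bound on $b(d)$, the series $B(\alpha)$ converges, and extending the main term to all $d$ costs $O(X^{1/\alpha+\epsilon})$. Since $1/\alpha<3/(2\alpha+1)$, this proves (b).

### (c) The case $\alpha=\beta=1$

Implied constants may now depend on $\Sigma$. Write $A(s)=\zeta(s)H(s)$. For $p\nmid m$, the Euler factor of $H$ is
$$1-p^{-2}-(p^{-1}-p^{-2})p^{-s}-(1-p^{-1})p^{-2s}.$$
So the Dirichlet series $H$ converges absolutely for $\Re s>1/2$, and $H(1)=c$. Convolution gives
$$\sum_{f<Z}a(f)=cZ+O(Z^{1/2+\epsilon}).\tag{8}$$

Let $Y\ge1$ and $Z=Y^{7/10}$, so that $(YZ^2)^{2/3}=Y^{5/4}Z^{1/2}=Y^{8/5}$. Let $R$ count the $K\in\mathcal F$ with $|D|<Y$ and $F<Z$. Proposition 5 with (8), and Proposition 4 with (4), give respectively
$$R=cYZ+O(Y^{8/5+\epsilon}),\qquad R=Z\sum_{|d|<Y}b(d)+O(Y^{8/5+\epsilon}).$$
Hence, for every $Y\ge1$,
$$\sum_{|d|<Y}b(d)=cY+O(Y^{9/10+\epsilon}).\tag{9}$$

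Now take $Y=X^{10/17}$, so that $YZ=X$ and $Y^{8/5}=X^{16/17}$. Dirichlet's hyperbola identity reads
$$N(X)=\sum_{f<Z}N^f(X/f)+\sum_{|d|<Y}N_d(X/|d|)-R.\tag{10}$$
Apply Propositions 5 and 4 to dyadic blocks $f\asymp Z'\le Z$ and $|d|\asymp Y'\le Y$. Up to a factor $X^\epsilon$, the errors are $(XZ')^{2/3}$ and $X^{1/2}Y'^{3/4}$. Both are at most $Y^{8/5}$. The terms involving $a'(f)$ total $O(X^{5/6})$. Thus
$$N(X)=X\sum_{f<Z}\frac{a(f)}f+X\sum_{|d|<Y}\frac{b(d)}{|d|}-cX+O(X^{16/17+\epsilon}).$$
By partial summation from (8) and (9), the two sums are
$$c\log Z+c_1+O(Z^{-1/2+\epsilon})\qquad\text{and}\qquad c\log Y+c_2+O(Y^{-1/10+\epsilon})$$
for constants $c_1,c_2$. This proves (c), with $c'=c_1+c_2-c$. $\square$

## 6. Three consequences

**Arbitrary local conditions.** Section 3 never used that $\Sigma_p$ is a union of splitting types, and in §4 this affected only the exponent of $P$. So for arbitrary sets $\Sigma_p$ at finitely many primes, parts (b) and (c) hold as stated, and (a) holds with $P^{8/3}$ in place of $P^{2/3}$.

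**Ordering by the radical** ([ST, Theorem 2]). *Let $\Pi=\prod_p(1+2/p)(1-1/p)^2$. The numbers of totally real and of complex cubic fields with $\operatorname{rad}(\operatorname{Disc})<X$ are asymptotic, respectively, to*
$$\tfrac{33}{120}\,\Pi X\log X\qquad\text{and}\qquad\bigl(\tfrac{33}{40}+\tfrac3{10}\bigr)\Pi X\log X.$$

*Proof.* Once the completions at $2$ and $3$ are fixed, $|D|F/\operatorname{rad}(\operatorname{Disc})$ is constant. Apply (c) to each choice of completions and add. For $p=2,3$, this replaces $|D|_p|F|_p$ in $W_p(1)$ by $1/p$ for every ramified algebra.

The field $\mathbb Q_2$ has six ramified quadratic extensions and one ramified cubic extension, which is not Galois. The field $\mathbb Q_3$ has two ramified quadratic extensions and nine ramified cubic extensions, three of them Galois. The two local factors thus become $3$ and $11/3$, and the leading constant is $\frac{33}{10}c_\infty\Pi$. Here $c_\infty$ is $1/12$ for real fields and $1/4$ for complex fields.

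It remains to add the fields $\mathbb Q(\sqrt[3]n)$, which are complex. For squarefree $r>1$ prime to $3$, exactly $\frac32\,2^{\omega(r)}$ of them have radical $3r$. Convolution with the divisor function shows that their number is asymptotic to $\frac32\cdot\frac35\Pi\cdot\frac X3\log X=\frac3{10}\Pi X\log X$. $\square$

**Sextic fields.** Taniguchi and Thorne [TT] proposed a secondary term of order $X^{5/18}$ in the count of Galois $S_3$-sextic fields. The error $O(X^{2/7+\epsilon})$ of [BTT, ST] is too large to detect it. I have not found the following result in the literature.

*Impose no conditions at the finite primes. The number of Galois $S_3$-sextic fields with $|\operatorname{Disc}|<X$, and with the sign of the discriminant prescribed by $\Sigma_\infty$, is*
$$A(4/3)X^{1/3}+A'(10/9)X^{5/18}+O(X^{8/29+\epsilon}).$$
*Here $A'(10/9)<0$ and $8/29<5/18$.*

*Proof.* Count the $K\in\mathcal F$ with $|D|F^{4/3}<x$ as in (10), taking $Z=Y^{7/10}$ and $YZ^{4/3}=x$. The errors are again largest in the last dyadic blocks. So the count is
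$$x\sum_{f<Z}\frac{a(f)}{f^{4/3}}+x^{5/6}\sum_{f<Z}\frac{a'(f)}{f^{10/9}}+x^{3/4}\sum_{|d|<Y}\frac{b(d)}{|d|^{3/4}}-cYZ+O(Y^{8/5+\epsilon}).$$
By (8), (9) and the bound on $a'$, the first three terms equal, within the same error,
$$A(4/3)x-3cYZ,\qquad A'(10/9)x^{5/6},\qquad 4cYZ.$$
The multiples of $YZ$ cancel, and $Y^{8/5}=x^{24/29}$.

The Galois closure of a noncyclic cubic field has discriminant $D^3F^4$, so we put $x=X^{1/3}$. Removing the fields with $D=1$ and adding those with $D=-3$ changes the count by $O(X^{1/4+\epsilon})$. The sign of $A'(10/9)$ is that of the constants $\sigma_q$. $\square$
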